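# A short proof of the Blanc–Canci–Elkies theorem on quadratic maps with a marked cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Canci and Elkies determined the birational type of the moduli surface of quadratic rational maps with a marked point of period $n\le 6$, and of its quotient by the cyclic shift. They also showed that the surface for $n=6$ has infinitely many rational points. We prove their whole theorem by arguments that can be checked by hand. The tools are a covariant point for $n\le4$, a discrete Fourier transform for $n=5$, and one $3\times3$ determinant for $n=6$.

## 1. Introduction

Let $\mathrm{Rat}_2\subset\mathbb P^5$ be the variety of endomorphisms of $\mathbb P^1$ of degree 2. Let $\widetilde{\mathcal M}_2(n)$ be the variety of tuples $(f,p_1,\dots,p_n)$ with $f\in\mathrm{Rat}_2$, the $p_k$ distinct, and $f(p_k)=p_{k+1}$, indices being taken modulo $n$. Its geometric quotient by $\mathrm{PGL}_2$, constructed by Manes [4], is denoted $\mathcal M_2(n)$. The shift
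$$\sigma(f,p_1,\dots,p_n)=(f,p_2,\dots,p_n,p_1)$$
acts on it.

**Theorem** (Blanc–Canci–Elkies [2, Theorem 1]).

1. *For $1\le n\le5$, the surfaces $\mathcal M_2(n)$ and $\mathcal M_2(n)/\langle\sigma\rangle$ are rational over $\mathbb Q$.*
2. *The surface $\mathcal M_2(6)$ is affine, smooth, and birational to a projective surface of general type. The quotient $\mathcal M_2(6)/\langle\sigma\rangle$ is rational over $\mathbb Q$.*
3. *The set $\mathcal M_2(6)(\mathbb Q)$ is infinite.*

### Previous work

The only proof of the whole theorem that I know is the original one. For $n\le5$ it proceeds case by case, with explicit birational maps and invariants. For $n=5$ it uses an embedding in $\mathbb P^5$, a fifteen-term relation among invariants, and two further changes of variables.

For $n=6$ it transforms a sextic surface into a quintic by an explicit birational map. It then factors a resultant, identifies 23 boundary curves, and finds and resolves 11 singular points.

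Diaz [3] recently treated other portraits on at most six points, and refers to [2] for single cycles. Trepalin [8] proved that, in characteristic zero, every finite quotient of a del Pezzo surface of degree at least 5 with a rational point is rational. This covers the quotient for $n=5$, but rests on a case analysis of group actions on del Pezzo surfaces. We do not use it.

### What is new

The contribution is the proof, which has four simplifications.

* **Periods $n\le4$.** We use the zero of the divergence of $f$ as an extra marked point. The shift then acts linearly on $\mathbb P^2$, and no invariants need to be computed.
* **Period 5.** The discrete Fourier transform of a pentagon is itself the quotient map by the shift.
* **Period 6.** A $3\times3$ determinant gives the equation
$$\delta\Big(1+\frac uw+\frac vu+\frac wv\Big)=uv+vw+wu,$$
where $u,v,w$ are linear forms and $\delta$ is a quadratic form on $\mathbb P^3$. Part (2) follows without computing a resultant, the boundary or a resolution.
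* **Rational points.** In this equation, part (3) comes from the identity $a^3+b^3+c^3=3abc$ for $a+b+c=0$.

The quintic model, its double plane structure and the rational curve of §7 were discovered in [2]; we derive them from scratch. The divergence of a rational map appears in West [9], and the matrix in §5 is a Loewner matrix [5]. The normalisation of pentagons in §4 is standard in the theory of friezes [7]. Lemma 2 is classical; compare [6].

Beyond basic algebraic geometry, we use Lüroth's theorem, Hilbert's Theorem 90, and the canonical bundle formula for a double plane, stated in §6. No result of [2] is used.

## 2. Two lemmas

Varieties are defined over $\mathbb Q$, and points are complex unless stated otherwise. Write $[x,y]=\det(x,y)$ for $x,y\in\mathbb C^2$. A nonzero vector also denotes the corresponding point of $\mathbb P^1$. Put
$$e_1=(1,0),\qquad e_2=(0,1),\qquad e_3=(-1,-1),$$
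with indices modulo 3. Then $e_1+e_2+e_3=0$ and $[e_i,e_{i+1}]=1$. Every permutation of these vectors is induced by an element of $\mathrm{GL}_2(\mathbb Q)$. As usual, $M_{0,n}$ is the space of $n$ distinct ordered points of $\mathbb P^1$ modulo $\mathrm{PGL}_2$.

Let $\mathcal F$ be the six-dimensional space of pairs $F=(F_1,F_2)$ of binary quadratic forms. Then $\mathrm{Rat}_2\subset\mathbb P(\mathcal F)$ consists of the pairs with no common zero in $\mathbb P^1$. For a tuple $p=(p_1,\dots,p_n)$ of distinct points, put
$$\mathcal F_p=\{F\in\mathcal F:\ [F(p_k),p_{k+1}]=0\text{ for all }k\}.$$

**Lemma 1.** *If $\mathcal F_p$ contains a map $F$ of degree 2, then $\dim\mathcal F_p=\max(6-n,1)$.*

*Proof.* The linear map $G\mapsto[F,G]$ from $\mathcal F$ to the five-dimensional space of binary quartics has kernel $\mathbb CF$, so it is onto. The space $\mathcal F_p$ is the preimage of the quartics that vanish at all the $p_k$. ∎

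For $n\le5$, the spaces $\mathbb P(\mathcal F_p)$ form a projective bundle over the open set where $\dim\mathcal F_p=6-n$. By Lemma 1, $\widetilde{\mathcal M}_2(n)$ is open in this bundle. It is nonempty, because $z\mapsto z^2$ has cycles of every length. So it is irreducible of dimension 5. For $n=5$ the fibres are points, so $\mathcal M_2(5)$ is a dense open subset of $M_{0,5}$.

**Lemma 2.** *If $\tau\in\mathrm{GL}_3(\mathbb Q)$ has finite order, then $\mathbb P^2/\langle\tau\rangle$ is rational over $\mathbb Q$.*

*Proof.* The matrix $\tau$ has a real eigenvalue, which must be $\pm1$. By complete reducibility, there are coordinates over $\mathbb Q$ in which $\tau x_0=\pm x_0$ and the span of $x_1,x_2$ is stable. Put $K=\mathbb Q(x_2/x_1)$ and $x=x_1/x_0$. Then $\mathbb Q(\mathbb P^2)=K(x)$, and $\tau$ preserves $K$ and $Kx$.

The subgroup $N\subset\langle\tau\rangle$ acting trivially on $K$ multiplies $x$ by roots of unity, so its fixed field is $K(x^d)$ for some $d\ge1$. The group $\langle\tau\rangle/N$ acts faithfully on $K$. By Hilbert's Theorem 90 it fixes some nonzero $t\in Kx^d$. Hence $K(x)^\tau=K^\tau(t)$, and $K^\tau$ is rational over $\mathbb Q$ by Lüroth's theorem. ∎

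## 3. Periods at most four

We show that $\mathcal M_2(n)$ is birational over $\mathbb Q$ to $\mathbb P^2$, with $\sigma$ acting by a rational matrix of finite order. Lemma 2 then gives part (1) for $n\le4$.

The divergence
$$\operatorname{div}F=\frac{\partial F_1}{\partial x_1}+\frac{\partial F_2}{\partial x_2}$$
is a linear form. It is the trace of the Jacobian matrix, so $\operatorname{div}(\gamma F\gamma^{-1})=(\operatorname{div}F)\circ\gamma^{-1}$ for $\gamma\in\mathrm{GL}_2$. When it is nonzero, its zero $c=c(f)\in\mathbb P^1$ therefore depends equivariantly on the map $f$ defined by $F$. For $f(z)=z^2$ we get $c=-1$, which is not periodic.

**The cases $n=1,2,3$.** Consider, respectively, the triples
$$(p_1,c,f(c)),\qquad(p_1,p_2,c),\qquad(p_1,p_2,p_3).$$
Each consists of distinct points on a dense open subset of $\widetilde{\mathcal M}_2(n)$, as $z^2$ shows (take $p_1=0$ if $n=1$). A unique element of $\mathrm{PGL}_2$ moves the triple to $(e_1,e_2,e_3)$.

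Prescribing the image of a given point, or a zero of $\operatorname{div}F$, is a linear condition on $F$. So a dense open subset of $\mathcal M_2(n)$ is identified with an open subset of a linear subspace of $\mathbb P(\mathcal F)$. This subspace is defined over $\mathbb Q$ and has dimension $5-3=2$. The shift permutes the triple. It therefore acts on $F$ by conjugation by a fixed matrix permuting the $e_i$, and this action is linear of finite order.

**The case $n=4$.** We claim that, for general $p$, the divergence maps $\mathcal F_p$ isomorphically onto the space of linear forms. This says that the six linear equations expressing $F\in\mathcal F_p$ and $\operatorname{div}F=0$ are independent. That is an open condition, so one example suffices.

Take $p_k=\mathrm i^k$ and $A=\operatorname{diag}(\mathrm i,1)$, where $\mathrm i^2=-1$. If $F\in\mathcal F_p$, the cubic form $[F(x),Ax]$ has four zeros and so vanishes. Thus $F(x)=\ell(x)Ax$ for a linear form $\ell$, and
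$$\operatorname{div}F=\ell\circ\big(A+(\operatorname{tr}A)I\big).$$
The matrix $A+(\operatorname{tr}A)I$ is invertible, which proves the claim.

It follows that $(f,p)\mapsto(p_1,\dots,p_4,c(f))$ is a birational map $\mathcal M_2(4)\dashrightarrow M_{0,5}$. Putting $c$ at infinity identifies $M_{0,5}$ with an open subset of the projective plane of $\mathbb Q^4/\mathbb Q(1,1,1,1)$. The shift acts by permuting the four coordinates, as required.

## 4. Period five

The surface $\mathcal M_2(5)$ is open in $M_{0,5}$, hence rational over $\mathbb Q$. It remains to treat $M_{0,5}/\langle\sigma\rangle$. In this section indices lie in $\mathbb Z/5$, and $\zeta$ is a primitive fifth root of unity.

Call vectors $q_0,\dots,q_4$ representing five distinct points *balanced* if $d_k=[q_k,q_{k+1}]$ is independent of $k$. Any representatives become balanced when each $q_k$ is multiplied by $d_{k+1}d_{k+3}$. Balanced representatives are unique up to a common scalar, since $t_{k-1}t_k=t_kt_{k+1}$ for all $k$ forces five nonzero scalars $t_k$ to be equal.

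Define the Fourier transform of a balanced tuple by
$$\hat q_j=\frac15\sum_k\zeta^{-jk}q_k,\qquad\text{so that}\qquad q_k=\sum_j\zeta^{jk}\hat q_j.$$
Let $\Omega\subset M_{0,5}$ be the open set where the $\hat q_j$ are pairwise linearly independent. Define
$$\Psi:\Omega\to M_{0,5},\qquad(q_0,\dots,q_4)\mapsto(\hat q_0,\dots,\hat q_4).$$

**The set $\Omega$ is nonempty.** The points $\infty,0,1,2,3$ have balanced representatives
$$(1,0),\quad(0,1),\quad(-1,-1),\quad(2,1),\quad(-3,-1).$$
Here $\hat q_0$ is the point $\infty$, and the other $\hat q_j$ are the Galois conjugates of the point
$$\frac{1-\zeta^2+2\zeta^3-3\zeta^4}{\zeta-\zeta^2+\zeta^3-\zeta^4}.$$
The denominator is purely imaginary and the numerator is not, so this number is not real. The proper subfields of $\mathbb Q(\zeta)$ are real, so its four conjugates are distinct.

**The nonempty fibres of $\Psi$ are the $\sigma$-orbits.** The shift multiplies $\hat q_j$ by $\zeta^j$, so $\Psi\circ\sigma=\Psi$. For the converse, expand $[q_k,q_{k+1}]$ in the characters $k\mapsto\zeta^{mk}$. For a balanced tuple the coefficients with $m\ne0$ vanish:
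$$(\zeta^m-1)[\hat q_0,\hat q_m]+(\zeta^{4m}-\zeta^{2m})[\hat q_{2m},\hat q_{4m}]=0.\tag{1}$$

Suppose that $\Psi(q)=\Psi(q')$. After applying an element of $\mathrm{GL}_2$, we have $\hat q'_j=t_j\hat q_j$ with $t_0=1$. Comparing (1) for $q$ and $q'$ gives
$$t_3=t_1t_2,\qquad t_4=t_1t_3,\qquad t_1=t_2t_4,\qquad t_2=t_3t_4.$$
Substituting the first two equations into the last two gives $t_1t_2^2=1$ and $t_2=t_1^3t_2^2=t_1^2$. Hence $t_j=t_1^j$ and $t_1^5=1$. So $q'$ is a shift of $q$.

**Descent to $\mathbb Q$.** Carry out the construction at the generic point, over $K=\mathbb Q(M_{0,5})$. The balanced vectors can be chosen in $K^2$. Then $\hat q_0\in K^2$, and an element of $\mathrm{GL}_2(K)$ moves it to the point $\infty$. The other four points are conjugate elements of $K(\zeta)$, so they have the form
$$z_j=c_0+c_1\zeta^j+c_2\zeta^{2j}+c_3\zeta^{3j}\qquad(1\le j\le4)$$
with $c_0,\dots,c_3\in K$.

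Knowing $(z_1,\dots,z_4)$ up to affine transformations is the same as knowing $(c_1:c_2:c_3)$. So $(c_1:c_2:c_3)$ defines a generically injective rational map $M_{0,5}/\langle\sigma\rangle\dashrightarrow\mathbb P^2$ over $\mathbb Q$. In characteristic zero, such a map between irreducible surfaces is birational. This completes part (1).

## 5. The equation for period six

### 5.1. Forgetting the map

Let $S\subset M_{0,6}$ be the closed set where $\mathcal F_p\ne0$. Let $E\subset M_{0,6}$ be the set where some Möbius transformation sends $p_k$ to $p_{k+1}$ for at least five values of $k$. In terms of the cross-ratios
$$\kappa_k=\frac{[p_k,p_{k+1}]\,[p_{k+2},p_{k+3}]}{[p_k,p_{k+2}]\,[p_{k+1},p_{k+3}]},$$
this says that $\kappa_k=\kappa_{k+1}=\kappa_{k+2}$ for some $k$. So $E$ is closed.

**Lemma 3.** *Forgetting $f$ gives an isomorphism $\mathcal M_2(6)\cong S\setminus E$ over $\mathbb Q$.*

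*Proof.* Call a nonzero $F\in\mathcal F$ degenerate if it does not define a map of degree 2. This means that $F(x)=\ell(x)Ax$ for a linear form $\ell$ and a matrix $A$.

If such an $F$ lies in $\mathcal F_p$, then $[Ap_k,p_{k+1}]=0$ for at least five values of $k$. A matrix of rank one satisfies this for at most two values, since $p_k$ must be its kernel or $p_{k+1}$ its image. So $A$ is invertible and $p\in E$. Conversely, if $p\in E$, take the Möbius transformation as $A$ and let $\ell$ vanish at the remaining point. This gives a degenerate element of $\mathcal F_p$.

By Lemma 1, if $\mathcal F_p$ contains a map of degree 2, then that map spans it. Hence $\mathcal M_2(6)\to S\setminus E$ is well defined and bijective. On $S\setminus E$ the linear system defining $\mathcal F_p$ has constant rank 5, so the inverse is regular by Cramer's rule. ∎

### 5.2. Coordinates

Every point of $M_{0,6}$ can be written as
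$$(p_1,\dots,p_6)=(e_1,\ ge_2,\ e_3,\ ge_1,\ e_2,\ ge_3)$$
for a unique $g\in\mathrm{PGL}_2$. The cycle conditions become $f(e_j)=ge_{j+1}$ and $f(ge_i)=e_{i+1}$.

Put $m_{ij}=[ge_i,e_j]$. This identifies $2\times2$ matrices $g$ linearly with $3\times3$ matrices whose rows and columns sum to zero. Separating symmetric and skew parts, we write
$$(m_{ij})=\begin{pmatrix}u&W-Z&-W-Y\\-W-Z&v&W-X\\W-Y&-W-X&w\end{pmatrix},\qquad\begin{aligned}u&=Y+Z,\\v&=Z+X,\\w&=X+Y.\end{aligned}$$
Then
$$\delta:=\det g=m_{11}m_{22}-m_{12}m_{21}=W^2+XY+YZ+ZX.$$
Thus $M_{0,6}$ is the open subset of $\mathbb P^3$, with coordinates $(W:X:Y:Z)$, where $\delta$ and all the $m_{ij}$ are nonzero. We also have
$$X^2-W^2=vw-\delta,\qquad Y^2-W^2=wu-\delta,\qquad Z^2-W^2=uv-\delta.\tag{2}$$

Let $\rho\in\mathrm{SL}_2(\mathbb Q)$ send each $e_i$ to $e_{i+1}$. Applying $\rho^{-1}g^{-1}$ to the shifted tuple shows that $\sigma$ replaces $g$ by $\rho^{-1}g^{-1}\rho$. Up to the common factor $-1/\delta$, this replaces $m_{ij}$ by $m_{j+1,i+1}$. Therefore
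$$\sigma(W:X:Y:Z)=(-W:Y:Z:X).\tag{3}$$

**Lemma 4.** *A point of $M_{0,6}$ at which $u,v,w$ are distinct does not lie in $E$.*

*Proof.* We have $\kappa_1=m_{21}m_{13}/\delta=(W+Y)(W+Z)/\delta$. By (3), $\kappa_3=(W+X)(W+Y)/\delta$. So $\kappa_1=\kappa_3$ forces $X=Z$, that is, $u=w$. By (3) again, any equality $\kappa_k=\kappa_{k+2}$ forces two of $u,v,w$ to coincide. ∎

### 5.3. The determinant

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $u,v,w$, and put
$$h=1+\frac uw+\frac vu+\frac wv.$$

**Proposition 5.** *The set $S\subset M_{0,6}$ is given by $h\delta=s_2$.*

*Proof.* By Lagrange interpolation, the solutions of the three conditions $[F(e_j),ge_{j+1}]=0$ are
$$F(x)=[x,e_1][x,e_2][x,e_3]\sum_{j=1}^3\lambda_j\frac{ge_{j+1}}{[x,e_j]},\qquad\lambda\in\mathbb C^3.$$
The other three conditions, $[F(ge_i),e_{i+1}]=0$, read $L\lambda=0$ with $L_{ij}=m_{j+1,i+1}/m_{ij}$. So $S$ is given by $\det L=0$. Writing $X_\pm=X\pm W$, and similarly for $Y$ and $Z$, we have
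$$L=\begin{pmatrix}v/u&X_+/Z_-&Z_-/Y_+\\X_-/Z_+&w/v&Y_+/X_-\\Z_+/Y_-&Y_-/X_+&u/w\end{pmatrix}.$$
Put $P_\pm=X_\pm Y_\pm Z_\pm$. The six terms of the determinant give
$$\det L=1+\frac{P_+}{P_-}+\frac{P_-}{P_+}-\sum_{\rm cyc}\frac uw\cdot\frac{X^2-W^2}{Z^2-W^2},$$
where the sum is over simultaneous cyclic permutations of $(X,Y,Z)$ and $(u,v,w)$. By (2),
$$P_+P_-\det L=(P_++P_-)^2-P_+P_--\sum_{\rm cyc}\frac uw(vw-\delta)^2(wu-\delta).\tag{4}$$
The ingredients on the right are
$$\begin{aligned}
P_++P_-&=2XYZ+2W^2(X+Y+Z)=s_1\delta-2s_3,\\
P_+P_-&=s_3^2-s_1s_3\delta+s_2\delta^2-\delta^3,\\
\frac uw(vw-\delta)^2(wu-\delta)&=s_3^2-(2u+v)s_3\delta+(u^2+2uv)\delta^2-\frac uw\delta^3.
\end{aligned}$$
The cyclic sum of the last line is $3s_3^2-3s_1s_3\delta+s_1^2\delta^2-(h-1)\delta^3$. In (4), the terms in $s_3^2$, $s_1s_3\delta$ and $s_1^2\delta^2$ cancel, leaving
$$P_+P_-\det L=\delta^2(h\delta-s_2).$$
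The factors $P_\pm$ and $\delta$ do not vanish on $M_{0,6}$. ∎

## 6. Proof of part (2)

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the elementary symmetric functions of $X,Y,Z$. Since $(u,v,w)=(\varepsilon_1-X,\varepsilon_1-Y,\varepsilon_1-Z)$, we have
$$s_1=2\varepsilon_1,\qquad s_2=\varepsilon_1^2+\varepsilon_2,\qquad s_3=\varepsilon_1\varepsilon_2-\varepsilon_3,\tag{5}$$
and $u^2v+v^2w+w^2u=\varepsilon_1^3-R$, where $R=X^2Y+Y^2Z+Z^2X$. Clearing denominators in Proposition 5 gives
$$s_3(h\delta-s_2)=W^2C-D,\tag{6}$$
where
$$\begin{aligned}
C&=s_3h=u^2v+v^2w+w^2u+uvw,\\
D&=s_2s_3-\varepsilon_2C=\varepsilon_2R-\varepsilon_1^2\varepsilon_3\\
&=X^3Y^2+Y^3Z^2+Z^3X^2-XYZ(XY+YZ+ZX).
\end{aligned}$$
This is the quintic model of [2]. We also write $C$ and $D$ for the corresponding plane curves. Both are invariant under the cyclic permutation of the coordinates.

**Lemma 6.** *The cubic $C$ is smooth. It meets the conic $s_2=0$ transversally at every common point with $uvw\ne0$.*

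*Proof.* The cubic meets the triangle $uvw=0$ only at its three vertices. The terms $u^2v$, $v^2w$, $w^2u$ show that it is smooth there.

Off the triangle, both the critical points of $h$ and the fixed points of the cyclic permutation are given by $u/w=v/u=w/v$. The common value $t$ satisfies $t^3=1$, so $h=1+3t\ne0$. Hence $C$ is smooth and contains no fixed point.

A tangency with the conic off the triangle would therefore give three such tangencies. The conic also passes through the three vertices. The total intersection number would be at least $3\cdot2+3>6$, contradicting Bézout's theorem. ∎

**Lemma 7.** *The quintic $D$ has finitely many singular points. They are double points, and none lies on $C$.*

*Proof.* The quintic meets $XYZ=0$ only at the three coordinate points. The terms $X^3Y^2$, $Y^3Z^2$, $Z^3X^2$ show that its multiplicity there is at most 2.

Where $XYZ\ne0$, the quintic is defined by
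$$G=\frac{D}{(XYZ)^2}=\frac X{Z^2}+\frac Y{X^2}+\frac Z{Y^2}-\frac1X-\frac1Y-\frac1Z.$$
Put $a=X/Z$, $b=Y/X$, $c=Z/Y$, so that $abc=1$. The equations $dG=0$ are
$$2b=1+a^2,\qquad2c=1+b^2,\qquad2a=1+c^2.$$
If one of $a,b,c$ equals 1, or two of them are equal, these equations force $a=b=c=1$. Otherwise, take the cyclic products of
$$2(b-1)=(a-1)(a+1)\qquad\text{and}\qquad2(b-c)=(a-b)(a+b),$$
and cancel. This gives
$$(a+1)(b+1)(c+1)=8=(a+b)(b+c)(c+a).$$
With $\alpha=a+b+c$ and $\beta=ab+bc+ca$, these equations say that $\alpha+\beta=6$ and $\alpha\beta=9$. So $\alpha=\beta=3$, and $a,b,c$ are the roots of $(t-1)^3$, a contradiction.

Thus the only possible singular point with $XYZ\neq0$ is $(1:1:1)$. There $\partial^2G/\partial X^2=4$, so the multiplicity is at most 2. Finally, $C$ takes the value 1 at $(X,Y,Z)=(1,0,0)$ and its cyclic permutations, and the value 32 at $(1,1,1)$. ∎

The cubic is not a component of $D$, since it would then meet the residual conic in a singular point of $D$. So $C$ and $D$ are coprime, $D/C$ is not a square, and $W^2C-D$ is irreducible. By Lemma 3 and Proposition 5, $\mathcal M_2(6)$ is an open subset of the surface $W^2C=D$. It is nonempty because $z^2$ has a 6-cycle.

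**Affineness.** After normalising three of the marked points, $\mathcal M_2(6)$ is closed in $\mathrm{Rat}_2\times M_{0,6}$. Each factor is the complement of a hypersurface in a projective space, hence affine.

**Smoothness.** Suppose that $h\delta-s_2$ and its differential vanish at a point of $M_{0,6}$. Differentiating in $W$ gives $Wh=0$.

If $h=0$, then $s_2=0$ and $\delta\,dh=ds_2$. This contradicts Lemma 6.

If $W=0$, then $XYZ\ne0$ because the $m_{ij}$ are nonzero. By (6), $(X:Y:Z)$ is a singular point of $D$. The proof of Lemma 7 shows that our point is $(0:1:1:1)$. It is fixed by $\sigma$, so a Möbius transformation sends every $p_k$ to $p_{k+1}$, and the point lies in $E$. Hence $S\setminus E$ is smooth.

**General type.** We use the following standard fact [1, III.7 and V.22]. Let $B$ be a reduced plane curve of degree $2k$ whose singular points all have multiplicity 2. Then the double plane branched along $B$ has only singularities of type $A_r$, and the canonical bundle of its minimal resolution is the pullback of $\mathcal O_{\mathbb P^2}(k-3)$.

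Setting $T=WC$ shows that $\mathcal M_2(6)$ is birational to the double plane $T^2=CD$. By Lemmas 6 and 7, the octic $CD=0$ is reduced and has multiplicity at most 2 everywhere. The canonical bundle of the minimal resolution is therefore the pullback of $\mathcal O_{\mathbb P^2}(1)$ by a generically finite morphism. It is big, so the surface is of general type.

**The quotient.** The function field of $\mathcal M_2(6)$ is the quadratic extension of $\mathbb Q(X/Z,Y/Z)$ generated by $W/Z$. By (3), $\sigma^3$ is the nontrivial automorphism of this extension. So $\mathcal M_2(6)/\langle\sigma\rangle$ is birational over $\mathbb Q$ to the quotient of $\mathbb P^2$ by the cyclic permutation of coordinates. This is rational over $\mathbb Q$ by Lemma 2, and part (2) is proved.

## 7. Proof of part (3)

The smooth conic
$$a^2+ab+b^2=1$$
contains $(1,0)$, so it has infinitely many rational points. For such a point put $c=-a-b$. Using $W,u,v,w$ as coordinates on $\mathbb P^3$, set
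$$W=\tfrac12,\qquad u=a^2b,\qquad v=c^2a,\qquad w=b^2c.$$
Since $c^2-ab=a^2-bc=b^2-ca=1$, we have
$$v-u=a,\qquad u-w=b,\qquad w-v=c.\tag{7}$$
In particular, distinct points of the conic give distinct points of $\mathbb P^3(\mathbb Q)$. Discard the finitely many with $abc=0$. Then $u,v,w$ are nonzero and distinct, and
$$h=1+\frac{a^3+b^3+c^3}{abc}=4.$$
By (7), $s_1^2-3s_2=\frac12(a^2+b^2+c^2)=1$. Together with (5), this gives
$$h\delta=4W^2+4\varepsilon_2=1+4s_2-s_1^2=s_2.$$

By (2), our point lies in $M_{0,6}$ provided that $\delta=s_2/4$ differs from $0$, $uv$, $vw$ and $wu$. The four differences are homogeneous polynomials in $a,b$. None is identically zero, since $a=b=1$ gives $(u,v,w)=(1,4,-2)$ and $s_2/4=-3/2$. A nonzero binary form vanishes at only finitely many points of the conic.

All the remaining points lie in $S$ by Proposition 5, and outside $E$ by Lemma 4. By Lemma 3 they give infinitely many points of $\mathcal M_2(6)(\mathbb Q)$. This completes the proof of the theorem. ∎

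For example, $(a,b)=(3/7,5/7)$ gives a quadratic map over $\mathbb Q$ with the cycle
$$\infty\mapsto\tfrac{32}{65}\mapsto1\mapsto\tfrac{47}{45}\mapsto0\mapsto\tfrac{29}{69}\mapsto\infty.$$
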